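\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{One proof for the three scaling limits of Bouchaud walks with variable drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Bouchaud trap model on $\Z$ with tail index $\alpha$ and drift $n^{-a}$, on the time scale $n$. Cabezas and, independently, Gantert, M\"orters and Wachtel showed that its scaling limit is an inverse stable subordinator, a drifted F.I.N. diffusion or the F.I.N. diffusion, according as $a$ is below, at or above $\alpha/(\alpha+1)$. We obtain the three limits, in the uniform topology, by one short argument. Observed on their deep traps, the walk and its limit are finite birth and death chains, and the gambler's ruin formula shows that the rates converge. The same formula bounds the time spent in the remaining traps.
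\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The \textit{Bouchaud trap model} (B.T.M.) is a random walk which is held at each site $z$ for an exponential time of mean $\tau_z$. The depths $\tau_z$ are i.i.d., with a polynomial tail of index $\alpha\in(0,1)$, so a few deep traps account for most of the elapsed time.

Bouchaud \cite{bouchaud} proposed the model to explain aging in glassy systems; see \cite{bcnotes} for a survey. On $\Z$, Fontes, Isopi and Newman \cite{fin} showed that the symmetric walk scales to a Brownian motion with a random atomic speed measure, the \textit{F.I.N. diffusion}. Zindy \cite{zindy} showed that a constant drift leads instead to the inverse of a stable subordinator. Cabezas \cite{cabezas} and Gantert, M\"orters and Wachtel \cite{gmw} connected these results by giving the walk a drift $n^{-a}$ on the time scale $n$. With $a_c:=\alpha/(\alpha+1)$, they found three limits.

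\begin{itemize}
\item \textbf{Supercritical case} ($a<a_c$): an inverse $\alpha$-stable subordinator.
\item \textbf{Critical case} ($a=a_c$): the F.I.N. diffusion with drift.
\item \textbf{Subcritical case} ($a>a_c$): the F.I.N. diffusion.
\end{itemize}

Both papers argue case by case. For $a<a_c$ they compute Laplace transforms of hitting times, through the separation of deep traps in \cite{cabezas} and through a law of large numbers for powers of local times in \cite{gmw}. To this they add a backtracking estimate, the asymptotic independence of increments, tightness and an inversion. For $a=a_c$ and $a>a_c$ they use two different embeddings in Brownian motion, the coupling of environments from \cite{fin}, and Stone's convergence theorem for speed measures \cite{stone}.

The proof below needs none of these steps. It rests on one computation, the law of the time spent at a point before leaving an interval (Lemma \ref{exit}). This law has the same form for the walks and for the three limits, and it is governed by one explicit function. Convergence of that function gives convergence of the motion on the finitely many deep traps of a bounded window. A lower bound on it shows that the other traps take little time. The deep traps are finely spaced and cannot be jumped over, so the motion on them determines the whole path up to a small uniform error. Beyond the strong Markov property and the existence of Brownian local time, the tools are the gambler's ruin formula, the It\^o--Tanaka formula, the Poisson limit of the binomial law and Skorohod's representation theorem.

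These ingredients have a history. The division into deep and shallow traps is standard \cite{bcnotes,zindy,cabezas}. Approximation by a finite chain on the deepest traps was used to prove convergence to $K$-processes by Fontes and Mathieu \cite{fmK}, Fontes and Lima \cite{fl}, and Jara, Landim and Teixeira \cite{jlt}. The closest precedent on the line is Monthus's renormalization study of the limit $\alpha\to0$ \cite{monthus}. She computes the escape probabilities between deep traps in a field, and notes that they interpolate between the symmetric and the directed model. The exit law for diffusions is classical (see \cite{stone}), and the representation \eqref{V} of the subordinator appears in \cite{fmZ}. What we add is the observation that, for every $\alpha\in(0,1)$, these ideas suffice for the whole theorem.

Section \ref{results} states the theorem. Section \ref{regimes} computes the exit laws. Section \ref{traps} deduces the theorem from them, without distinguishing between the regimes.

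\section{\textbf{Notations and Main Results}}\label{results}

Fix $\alpha\in(0,1)$ and let $(\tau_z)_{z\in\Z}$ be positive i.i.d. random variables with
\begin{equation}\label{tail}
\lim_{u\to\infty}u^\alpha\,\PP[\tau_0\ge u]=1.
\end{equation}
Given this environment, the B.T.M. with drift $\epsilon\in(0,1]$ is the Markov chain $X^\epsilon$ which starts at $0$ and jumps from $z$ to $z\pm1$ at rate $(1\pm\epsilon)/(2\tau_z)$. Fix $a\ge0$ and put
$$\epsilon:=n^{-a},\qquad
N:=\begin{cases}n^{\alpha(1-a)}&\text{if }a<a_c,\\ n^{\alpha/(\alpha+1)}&\text{if }a\ge a_c,\end{cases}
\qquad X_n(t):=\frac{X^{\epsilon}(nt)}{N}.$$
In all cases $N\ge1$ and $N\to\infty$.

We turn to the limits. Let $\rho:=\sum_iv_i\delta_{x_i}$, where $(x_i,v_i)$ is a Poisson process on $\R\times(0,\infty)$ with intensity $\alpha v^{-1-\alpha}dx\,dv$. Almost surely $\rho$ is locally finite and its atoms are dense. For $\mu\ge0$ let $W(t):=B(t)+\mu t$, where $B$ is a standard Brownian motion independent of $\rho$. Let $l(t,x)$ be the jointly continuous local time (occupation density) of $W$, and set
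\begin{equation}\label{fin}
\phi(t):=\int_\R l(t,x)\,\rho(dx),\qquad Z_\mu(t):=W(\phi^{-1}(t)).
\end{equation}
Inverses are always taken right continuous. Then $Z_0$ is the \textit{F.I.N. diffusion} and $Z_1$ is the \textit{drifted F.I.N. diffusion}. Finally, let $V_\alpha$ be the subordinator with $\EE[e^{-\lambda V_\alpha(t)}]=e^{-t\lambda^\alpha}$, and let
$$\kappa:=\Gamma(1+\alpha)\Gamma(1-\alpha)=\frac{\pi\alpha}{\sin\pi\alpha}.$$

We write $(D[0,T],U)$ for the c\`adl\`ag functions on $[0,T]$ with the uniform topology. Convergence in distribution in this space is tested, as usual, on bounded $U$-continuous functions which are measurable for the $\sigma$-algebra generated by the coordinates. Probabilities are averaged over the environment unless we say otherwise.

\begin{teo}[\cite{cabezas,gmw}]\label{main}
For every $T>0$, the processes $X_n$ converge in distribution in $(D[0,T],U)$
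\begin{itemize}
\item[(i)] to $\kappa^{-1}V_\alpha^{-1}$, if $0\le a<a_c$;
\item[(ii)] to the drifted F.I.N. diffusion $Z_1$, if $a=a_c$;
\item[(iii)] to the F.I.N. diffusion $Z_0$, if $a>a_c$.
\end{itemize}
\end{teo}

\begin{rem}
Part (i) is printed in \cite{cabezas} without the factor $\kappa^{-1}$. With the above normalization of $V_\alpha$, which is the one used there, the factor is necessary. It agrees with \cite[Theorem 2.1(a)]{gmw}.
\end{rem}

The transition at $a_c$ can be read off from one function. Put $p:=(1+\epsilon)/2$, $q:=(1-\epsilon)/2$, $r:=q/p$ and
\begin{equation}\label{Rn}
R_n(d):=\frac{m_n}{|1-r^{Nd}|}\quad(d\neq0),\qquad m_n:=n\epsilon N^{-1/\alpha}.
\end{equation}
For $\epsilon=1$ this means $R_n(d)=m_n1_{\{d>0\}}$. As we shall see, $R_n(d)$ is the rate at which $X_n$ escapes to displacement $d$ from a trap of rescaled depth one.

If $a<a_c$, then $m_n=1$ and $N\epsilon\to\infty$, so $r^N\le e^{-N\epsilon}\to0$. If $a\ge a_c$, then $m_n=N\epsilon=n^{a_c-a}$ and $\log r^N\sim-2m_n$. Hence, uniformly on compact subsets of $\R\setminus\{0\}$,
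\begin{equation}\label{Rlimit}
R_n(d)\longrightarrow R_\infty(d):=
\begin{cases}
1_{\{d>0\}}&\text{if }a<a_c,\\
1/|1-e^{-2d}|&\text{if }a=a_c,\\
1/(2|d|)&\text{if }a>a_c.
\end{cases}
\end{equation}
Each $R_n$, $n\le\infty$, is positive and nonincreasing on $(0,\infty)$.

\section{\textbf{The Three Regimes}}\label{regimes}

We treat the limit as the member $n=\infty$ of the sequence. Put $X_\infty:=Z_1$ if $a=a_c$ and $X_\infty:=Z_0$ if $a>a_c$. If $a<a_c$, put $X_\infty:=V^{-1}$, where
\begin{equation}\label{V}
V(y):=\sum_{i:\,0\le x_i\le y}v_ie_i\qquad(y\ge0)
\end{equation}
and the $e_i$ are i.i.d. mean one exponential variables, independent of $\rho$. The process $V$ is a subordinator with Laplace exponent
$$\int_0^\infty\frac{\lambda v}{1+\lambda v}\,\alpha v^{-1-\alpha}dv=\kappa\lambda^\alpha .$$
So $V$ has the law of $V_\alpha(\kappa\,\cdot)$, and $V^{-1}$ has the law of $\kappa^{-1}V_\alpha^{-1}$, as required in (i).

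For $n<\infty$ the \textit{states} of $X_n$ are the points of $N^{-1}\Z$, and the \textit{depth} of a state is $\rho_n(x):=N^{-1/\alpha}\tau_{Nx}$. For $n=\infty$ every real number is a state, with depth $\rho_\infty(x):=\rho(\{x\})$.

\begin{lem}\label{exit}
Let $n\le\infty$. The following hold given almost any environment.
\begin{itemize}
\item[(a)] The process $X_n$ never jumps over a state, and $X_\infty$ is continuous. The time that $X_n$ spends in the set of states of depth zero is zero. The strong Markov property holds at the successive hitting times of finite sets of states.
\item[(b)] Let $x_-<x<x_+$ be states and put $R_\pm:=R_n(x_\pm-x)$. Start $X_n$ at $x$ and stop it when it hits $\{x_-,x_+\}$. It stops at $x_\pm$ with probability $R_\pm/(R_-+R_+)$. The total time it has spent at $x$ is independent of where it stops, and is exponential with mean $\rho_n(x)/(R_-+R_+)$.
\end{itemize}
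\end{lem}

An exponential variable with mean zero is understood to be zero. We check the lemma for the walks and then for the limits.

\subsection{The walks}
For $n<\infty$ part (a) is clear. While at $x$, the walk jumps to the right at rate $np/\tau_{Nx}$. By the gambler's ruin formula, the excursion so started reaches $x_+$ before returning to $x$ with probability $(1-r)/(1-r^{N(x_+-x)})$. Since $p(1-r)=\epsilon$, such excursions start at rate
$$\frac{n\epsilon}{\tau_{Nx}\,(1-r^{N(x_+-x)})}=\frac{R_+}{\rho_n(x)}.$$
Exchanging $p$ and $q$, we find that excursions which reach $x_-$ start at rate $R_-/\rho_n(x)$; this rate is zero if $\epsilon=1$. By Poisson thinning, the two kinds arrive as independent Poisson processes on the clock that counts the time spent at $x$. The first arrival gives (b).

\subsection{The supercritical regime}
The subordinator $V$ is strictly increasing and unbounded, so $V^{-1}$ is continuous and nondecreasing. It waits a time $v_ie_i$ at each atom $x_i\ge0$, and by \eqref{V} these waits make up all of its time. To start it at $x$, replace $0$ by $x$ in \eqref{V}. On first reaching a point it has used only the $e_i$ attached to atoms strictly to the left of that point, so it starts afresh. This proves (a). Part (b) is immediate, because $R_-=0$ and $R_+=1$.

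\subsection{The critical and subcritical regimes}
Here $X_\infty=Z_\mu$, with $\mu=1$ or $\mu=0$. We first check that $\phi$ is a homeomorphism of $[0,\infty)$. It is continuous by dominated convergence. It is strictly increasing because, for $t<t'$, the function $l(t',\cdot)-l(t,\cdot)\ge0$ is continuous with integral $t'-t$, and so is positive at some atom. To see that it is unbounded, consider the infinitely many atoms with $x_i>0$ and $v_i\ge1$. Since $W$ hits each of them, their local times $l(\infty,x_i)$ all have the law of $l(\infty,0)>0$. By Fatou's lemma they have probability zero of tending to $0$, so $\phi(\infty)=\infty$.

Thus $Z_\mu$ is continuous and visits the same points as $W$, in the same order. As $\phi$ is an additive functional, $Z_\mu$ inherits the strong Markov property at hitting times. Since $l(\cdot,y)$ grows only when $W=y$, the time that $Z_\mu$ spends at $x$ before time $\phi(t)$ is
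\begin{equation}\label{occupation}
\int_0^t1_{\{W(u)=x\}}\,d\phi(u)=\rho_\infty(x)\,l(t,x).
\end{equation}
Summed over the atoms, these times give $\phi(t)$. This proves (a).

For (b), translate so that $x=0$, and let $H$ be the time at which $W$ hits $\{x_-,x_+\}$. The scale function $s(y):=\int_0^ye^{-2\mu u}du$ satisfies $|s(x_\pm)|=1/(2R_\pm)$, by \eqref{Rlimit}. For $\lambda\ge0$ let
$$f(y):=1+2R_-\,s(y)+2\lambda\max\{s(y),0\}.$$
Then $\frac12f''+\mu f'=0$ away from $0$, and $f'$ jumps by $2\lambda$ at $0$. By the It\^o--Tanaka formula \cite[Chapter VI]{ry}, $f(W(t))-\lambda l(t,0)$ is a local martingale. Since $f(0)=1$, so is $e^{-\lambda l(t,0)}f(W(t))$, and the latter is bounded up to time $H$. We have $f(x_-)=0$ and $f(x_+)=(\lambda+R_-+R_+)/R_+$, so optional stopping gives
$$\EE\big[e^{-\lambda l(H,0)};\,W(H)=x_+\big]=\frac{R_+}{\lambda+R_-+R_+}.$$
Replacing $s$ by $-s$ and exchanging the indices $+$ and $-$ gives the same formula for $x_-$, with numerator $R_-$. Together with \eqref{occupation}, these two formulas are (b). This completes the proof of Lemma \ref{exit}. \qed

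\section{\textbf{The Walk on the Deep Traps}}\label{traps}

\subsection{The embedded walk}
Fix $K\ge1$ and $\delta>0$, and let $n\le\infty$. A state $x\in(-K,K)$ is a \textit{deep trap} if $\rho_n(x)\ge\delta$, and a \textit{shallow trap} if $0<\rho_n(x)<\delta$. Let $K_n$ be the smallest state in $[K,\infty)$, and consider the finite set
$$F_n:=\{-K_n,0,K_n\}\cup\{\text{deep traps}\}.$$
Let $g_n$ be the largest gap between consecutive points of $F_n$.

We record the successive visits of $X_n$ to different points of $F_n$. Put $\sigma^n_0:=0$ and
$$\xi_j^n:=X_n(\sigma_j^n),\qquad \sigma^n_{j+1}:=\inf\big\{t>\sigma_j^n:X_n(t)\in F_n\setminus\{\xi_j^n\}\big\},$$
stopping at the first index $J_n$ for which $|\xi^n_{J_n}|=K_n$. By Lemma \ref{exit}, given the environment, $(\xi^n_j)$ is a nearest neighbour Markov chain on $F_n$ whose steps to the right have positive probability. So $J_n$ is finite. Since $X_n$ does not jump over states,
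\begin{equation}\label{space}
|X_n(t)-\xi_j^n|\le g_n\qquad\text{for }\sigma_j^n\le t\le\sigma_{j+1}^n,\ j<J_n.
\end{equation}
Let $S_j^n$ be the time spent in $F_n$ before $\sigma_j^n$, and let $\Delta_n$ be the time spent outside $F_n$ before $\sigma^n_{J_n}$. Then
\begin{equation}\label{time}
0\le\sigma_j^n-S_j^n\le\Delta_n\qquad\text{for }j\le J_n.
\end{equation}
The \textit{embedded walk} is the list $\Sigma_n:=(\xi_j^n,S_j^n)_{0\le j\le J_n}$. We regard finite lists as points of the Polish space $\bigsqcup_k(\R^2)^k$: they converge when their lengths are eventually constant and their entries converge.

\begin{lem}\label{shallow}
There is a constant $C_K$ such that $\EE[\Delta_n]\le C_K\,\delta^{1-\alpha}$ for all $n\le\infty$ and all $\delta>0$.
\end{lem}

\begin{lem}\label{deep}
For fixed $K$ and $\delta$, the pair $(g_n,\Sigma_n)$ converges in distribution to $(g_\infty,\Sigma_\infty)$.
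\end{lem}

We first deduce the theorem, and then prove the two lemmas.

\subsection{Proof of Theorem \ref{main}}
Fix $\eta>0$. As $X_\infty$ is continuous, there are $K\ge1$ and $\gamma\in(0,1)$ such that, with probability at least $1-\eta$,
\begin{equation}\label{modulus}
\sup_{t\le T+1}|X_\infty(t)|<K,\qquad
\sup_{t,t'\le T+1,\ |t-t'|\le\gamma}|X_\infty(t)-X_\infty(t')|\le\eta .
\end{equation}
The atoms of $\rho$ are dense, so $g_\infty\to0$ almost surely as $\delta\to0$. By the two lemmas we can therefore fix $\delta$ so that, for $n=\infty$ and for all large $n$,
\begin{equation}\label{small}
\PP[\,g_n<\eta\text{ and }\Delta_n\le\gamma/2\,]\ge1-\eta .
\end{equation}

By Lemma \ref{deep} and Skorohod's representation theorem, we may realize the $\Sigma_n$ so that they converge almost surely. For each $n\le\infty$, we then sample the environment and the path $X_n$ from their conditional law given $\Sigma_n$. For large $n$, with probability at least $1-\eta$, we have $J_n=J_\infty=:J$ and
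\begin{equation}\label{close}
|\xi_j^n-\xi_j^\infty|\le\eta,\qquad|S_j^n-S_j^\infty|\le\gamma/2\qquad\text{for all }j\le J.
\end{equation}

Suppose that \eqref{modulus}, \eqref{close} and the events in \eqref{small} for $n$ and $\infty$ all occur. By \eqref{time}, $|\sigma_j^n-\sigma_j^\infty|\le\gamma$ for all $j\le J$. By \eqref{modulus}, $\sigma_J^\infty>T+1$, and hence $\sigma_J^n>T$. So each $t\le T$ lies in $[\sigma_j^n,\sigma_{j+1}^n]$ for some $j<J$, and there is $t'\in[\sigma_j^\infty,\sigma_{j+1}^\infty]$ with $|t-t'|\le\gamma$. Using \eqref{space}, we get
\begin{align*}
|X_n(t)-X_\infty(t)|&\le|X_n(t)-\xi_j^n|+|\xi_j^n-\xi_j^\infty|\\
&\quad+|\xi_j^\infty-X_\infty(t')|+|X_\infty(t')-X_\infty(t)|\le4\eta .
\end{align*}
For all large $n$ we have thus found a coupling with
$$\PP\Big[\sup_{t\le T}|X_n(t)-X_\infty(t)|>4\eta\Big]\le4\eta .$$
Now let $\eta=\eta_n$ tend to $0$ slowly enough. Take one copy of $X_\infty$, and sample each $X_n$ from its conditional law given $X_\infty$ in the corresponding coupling. Then $\sup_{t\le T}|X_n(t)-X_\infty(t)|\to0$ in probability, which implies the theorem. \qed

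\subsection{Shallow traps: proof of Lemma \ref{shallow}}
By Lemma \ref{exit}(a), $\Delta_n$ is at most the sum of the times spent at the shallow traps before hitting $\pm K_n$. Let $x$ be a shallow trap, and apply Lemma \ref{exit}(b) at the first visit to $x$, with $x_\pm=\pm K_n$. Given the environment, the time spent at $x$ has mean at most $\rho_n(x)/R_n(K_n-x)$. Since $K_n-x\le3K$,
$$\EE[\Delta_n]\le\frac1{R_n(3K)}\,\EE\Big[\sum_{x\text{ shallow}}\rho_n(x)\Big].$$
By \eqref{Rlimit}, $\inf_{n\le\infty}R_n(3K)>0$. For $n=\infty$ the last expectation is $2K\int_0^\delta\alpha v^{-\alpha}dv$. For $n<\infty$ there are at most $3KN$ states in $(-K,K)$, and \eqref{tail} gives a constant $C$ such that $\PP[\rho_n(x)\ge v]\le CN^{-1}v^{-\alpha}$ for all $v>0$. The expectation is then at most $3KC\int_0^\delta v^{-\alpha}dv$. Both bounds are constant multiples of $\delta^{1-\alpha}$. \qed

\subsection{Deep traps: proof of Lemma \ref{deep}}
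Let $\Lambda_n$ be the list of the pairs $(x,\rho_n(x))$, $x\in F_n$, ordered by position. By \eqref{tail}, $N\,\PP[\rho_n(x)\ge v]\to v^{-\alpha}$ for every $v>0$. So the number of deep traps, which is binomial, converges in law to a Poisson variable with mean $2K\delta^{-\alpha}$. Given this number, their positions form a uniformly chosen subset of $N^{-1}\Z\cap(-K,K)$. Their depths are i.i.d. and independent of the positions, with tails converging to $(v/\delta)^{-\alpha}$, $v\ge\delta$. In the limit this describes the points $(x_i,v_i)$ in $(-K,K)\times[\delta,\infty)$. Also $K_n\to K$, and the depths at $0$ and $\pm K_n$ tend to $0$ in probability. Hence $\Lambda_n$ converges in distribution to $\Lambda_\infty$.

By Skorohod's theorem we may assume that $\Lambda_n\to\Lambda_\infty$ almost surely, and condition on these lists. Then $g_n\to g_\infty$. For large $n$ the sets $F_n$ and $F_\infty$ have the same size, and the origin has the same rank in both. By Lemma \ref{exit}, the ranks of the $\xi_j^n$ form a Markov chain, and given this chain the increments $S_{j+1}^n-S_j^n$ are independent exponential variables. The transition probabilities and the means are the functions of $\Lambda_n$ given in Lemma \ref{exit}(b), and by \eqref{Rlimit} they converge to their values for $n=\infty$.

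Therefore, for each finite sequence of ranks, its probability converges. If the limit is positive, the conditional law of $\Sigma_n$ given that sequence converges as well. There are countably many sequences, and their limiting probabilities sum to one because $J_\infty<\infty$. So the conditional law of $\Sigma_n$ given $\Lambda_n$ converges to that of $\Sigma_\infty$ given $\Lambda_\infty$. Averaging over the lists proves the lemma. \qed

\end{document}
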